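\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\begin{document}
\begin{center}
GLOBAL DYNAMICS OF DILATONIC QUANTUM COSMOLOGY\\
FROM ${\cal N}=4$ SUPER YANG-MILLS THEORY\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the flat FRW Universe driven by the conformal anomaly of ${\cal N}=4$ super Yang-Mills theory coupled to a dilaton. The effective action is taken to second order in the dilaton, and its conformally invariant part, omitted in earlier treatments, is included in closed form. This part is nonlocal and contains one scale $\mu$. For a specified choice of the finite local terms we determine the late-time behaviour of every solution on the inflationary branch, for initial data of any size. All solutions are future complete, and the dilaton never slows down the expansion. Either the dilaton dies out essentially as fast as radiation and the Hubble rate tends to the Starobinsky value $H_0$, or the Hubble rate tends to $\max(H_0,\mu e^{\gamma-1})$, where $\gamma$ is Euler's constant. Above the threshold the final state is a new de Sitter solution with a linearly rolling dilaton. The same threshold governs nonlinear stability when an $R^2$ term of the stabilizing sign is added.
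\end{abstract}
\newpage

Vacuum polarization of conformal fields can support inflation without an inflaton \cite{Sta}. Brevik and Odintsov \cite{BO} asked what happens to this mechanism in ${\cal N}=4$ super YM theory when the gauge coupling is promoted to a dilaton. They found three exponentially decaying dilaton modes, two of which slow the inflation down while the third speeds it up. Their calculation omits the conformally invariant part of the effective action, drops the terms proportional to the logarithm of the scale factor, and uses an exponential ansatz. The same approximations were retained in later extensions \cite{later}. They cannot describe late times, when the logarithm is large.

In this letter we remove all three approximations. The omitted functional turns out to be as large as the logarithm, and it makes the field equations nonlocal in time. We shall nevertheless find the fate of all inflating solutions of the nonlinear system. It is decided by the ratio of the Starobinsky rate $H_0$ to a second rate $H_*$, which does not depend on Newton's constant. If $H_*<H_0$, every such solution tends to the Starobinsky Universe. If $H_*>H_0$, that Universe is unstable and another de Sitter solution takes its place.

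Several ingredients are known from related problems. The relation between anomalies and logarithmic form factors is described in \cite{DDI}. The retarded logarithmic kernel appears in \cite{Hor}, and in the theory of small anisotropies \cite{HH}, whose action closely resembles ours. That nonlocal terms cancel the logarithm of the scale factor was stressed in \cite{PRV}. Spectra involving the digamma function, and curvature thresholds for stability, are known for linearized gravitons \cite{lin}. Inversion of the logarithmic kernel was used in \cite{MPS} to prove local existence for the semiclassical Einstein equation. Our monotone quantity follows the method devised by Giga and Kohn \cite{GK} for blow-up in heat equations. To our knowledge, the global classification and the second attractor are new.

We begin with the anomaly of the $SU(N)$ theory in the presence of a real dilaton $\phi$. To second order in $\phi$, and in the normalization of \cite{BO}, it reads \cite{LT,NO}
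\begin{align}
T={}&b\Big(F+\frac23\Box R\Big)+b'G+b''\Box R\nonumber\\
&+C\Big[(\Box\phi)^2-2\Big(R^{\mu\nu}-\frac13g^{\mu\nu}R\Big)\nabla_\mu\phi\nabla_\nu\phi\Big],\label{T}\\
b={}&-b'=\frac C4=\frac{N^2-1}{4(4\pi)^2}.\nonumber
\end{align}
Here $F$ and $G$ are the Weyl-squared and Gauss-Bonnet densities, and $b''$ depends on the scheme. We take $ds^2=a^2(\eta)(-d\eta^2+d{\bf x}^2)$ with $a=e^\sigma$. Primes on fields denote $d/d\eta$, dots denote derivatives in cosmological time $t$, and $H=\dot a/a$. The bracket in (\ref{T}) then equals $a^{-4}[\phi''^2+2(\sigma'\phi'^2)']$. Integrating the anomaly \cite{RFT} and adding the Einstein action, with $\kappa=16\pi G_N$, gives the Lagrangian
\begin{equation}
L=-\frac6\kappa a'^2+2b\,\sigma'^4-(3b''+2b)(\sigma''+\sigma'^2)^2
+C(\sigma\phi''^2+\alpha\,\sigma'^2\phi'^2).\label{L}
\end{equation}

The anomaly as written corresponds to $\alpha=-1$. However,
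\[
\sigma'^2\phi'^2=\frac13\sqrt{-g}\,\Big(R^{\mu\nu}-\frac12g^{\mu\nu}R\Big)\nabla_\mu\phi\nabla_\nu\phi
\]
is a local covariant term. Thus $\alpha$, like $b''$, is a finite coupling that changes $T$ by a total derivative and has to be chosen. In \cite{BO} the anomaly is also changed by a total derivative, which leads to $C\sigma\phi\phi''''$. That expression contains a mass term $\frac12C\sigma''''\phi^2$. A constant $\phi$, which merely redefines the gauge coupling, then fails to be a solution. We preserve the symmetry $\phi\to\phi+{\rm const}$ and set $\alpha=0$, so that the dilaton contributes the square $C\phi''^2$ to $a^4T$. The other choices are examined at the end.

The anomaly does not directly give the effective action at $\sigma=0$, which is the conformally invariant functional mentioned above. By Poincar\'e invariance its quadratic part has the form $\int d^4x\,\phi\,\Pi(-\Box)\phi$. Now a constant $\sigma$ is only a rescaling of the flat coordinates, and by (\ref{T}) it changes the action by $C\sigma\int d^4x\,(\Box\phi)^2$. Therefore $e^{4\sigma}\Pi(e^{-2\sigma}p^2)=\Pi(p^2)+C\sigma p^4$, whose general solution is
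\begin{equation}
\Pi(p^2)=-\frac C2\,p^4\ln\frac{p^2}{\mu^2}.\label{Pi}
\end{equation}
The integration constant $\mu$ measures the renormalized coefficient of the fourth-order kinetic term. No expansion in the gauge coupling has been used. Without (\ref{Pi}) the field equations would change under $a\to ka$, $\eta\to\eta/k$, so smallness of $\ln a$ has no invariant meaning.

Equations for expectation values contain the retarded form of this kernel. On homogeneous fields $\frac12\ln(-\Box)$ becomes the operator $\ln\partial$ with Laplace symbol $\ln p$:
\begin{align}
(\ln\partial\,u)(\eta)={}&-\int_0^\infty(\gamma+\ln\tau)\,u'(\eta-\tau)\,d\tau\label{log}\\
={}&-(\gamma+\ln\tau_0)\,u(\eta)+\int_0^{\tau_0}\frac{u(\eta)-u(\eta-\tau)}{\tau}\,d\tau
-\int_{\tau_0}^\infty\frac{u(\eta-\tau)}{\tau}\,d\tau .\label{split}
\end{align}
The second form holds for any $\tau_0>0$, by partial integration.

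From now on we use units in which $H_0\equiv(\kappa b)^{-1/2}=1$, and we put $u=\sqrt{2/3}\,\phi''$. The dilaton equation can be integrated twice, giving
\begin{equation}
\cL u\equiv\ln\partial\,u-\ln(\mu a)\,u=f,\qquad f=A+B\eta .\label{dil}
\end{equation}
Since (\ref{Pi}) does not involve $\sigma$, the equation for $\sigma$ follows from (\ref{L}) alone. After multiplication by $\sigma'$ it becomes
\begin{equation}
E'=\sigma'u^2,\qquad
E=a^4\Big[H^4-H^2+\frac{3\beta}4\,(2H\ddot H+6H^2\dot H-\dot H^2)\Big],\label{grav}
\end{equation}
where $\beta=2(3b''+2b)/(9b)$. The two schemes considered in \cite{BO} are $\beta=0$, which is that of \cite{LT}, and $b''=0$, which gives $\beta=4/9$. The initial value of $E$ depends on the quantum state and on any decoupled radiation, and we leave it free.

Consider first the de Sitter solutions. If $u=0$, then $E$ is constant, and $E=0$, $H=1$ is the Universe of \cite{Sta}. To include the dilaton we need the identity
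\begin{equation}
-\gamma-p\int_0^\infty e^{-pv}\ln(e^v-1)\,dv=\psi(p),\qquad {\rm Re}\,p>0,\label{psi}
\end{equation}
where $\psi$ is the digamma function. It follows by expanding $\ln(e^v-1)=v-\sum_{n\ge1}e^{-nv}/n$. For constant $H$ one has $a(\eta-\tau)=a/(1+Ha\tau)$, so (\ref{log}) and (\ref{psi}) give
\begin{equation}
\cL\,a^p=\big[\psi(p)+\ln(H/\mu)\big]\,a^p .\label{mode}
\end{equation}
The term $\ln a$ has cancelled. A dilaton $\phi=qt$ has $u\propto a^2$. Inserting it in (\ref{dil}) and (\ref{grav}) with $f=0$, we obtain a second exact solution,
\begin{equation}
H=H_*\equiv\mu e^{-\psi(2)}=\mu e^{\gamma-1},\qquad q^2=6(H_*^2-1).\label{new}
\end{equation}
It exists for every $\beta$ as soon as $H_*>1$.

We turn to general solutions, and take $\beta=0$ until further notice. With $z=E/a^4$ and $w=u/a^2$, Eq.~(\ref{grav}) reads
\begin{equation}
H^4-H^2=z,\qquad z_\sigma+4z=w^2 ,\label{z}
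\end{equation}
where a subscript denotes a derivative. The inflationary branch is $H>1/\sqrt2$, on which $H$ increases with $z$.

The initial data are $a(0)=1$, any $H(0)>1/\sqrt2$, any $B$, and any smooth history $u(\eta)$, $\eta\le0$, vanishing in the distant past. The constant $A$ is fixed by (\ref{dil}) at $\eta=0$. The past of $a$ does not enter the equations for $\eta\ge0$. For bookkeeping we set $a=1$ and $f=\cL u$ for $\eta<0$. Then $f$ is Lipschitz and (\ref{dil}) holds at all times.

The inverse of $\ln\partial$ is convolution with
\[
\nu(\tau)=\int_0^\infty\frac{\tau^{k-1}}{\Gamma(k)}\,dk ,
\]
a positive, locally integrable function with Laplace transform $1/\ln p$ for $p>1$. So (\ref{dil}) is the Volterra equation $u=\nu*[f+\ln(\mu a)u]$. Together with $E'=\sigma'u^2$ and $\sigma'=aH$ it defines a contraction on short intervals. There is thus a unique local solution, depending continuously on the data \cite{GLS}. The differentiated equation is a linear Volterra equation for $u'$ with bounded source, so $u\in C^1$.

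Since $E$ cannot decrease,
\begin{equation}
H^4-H^2\ \ge\ E(0)\,a^{-4},\qquad H\ge H_m\equiv\min(H(0),1)>1/\sqrt2 .\label{lower}
\end{equation}
Equality in the first relation describes the Universe without dilaton that has the same $H(0)$. Hence, at any given scale factor, the dilaton can only increase the expansion rate.

As long as $\sigma$ is bounded, the linear Volterra equation keeps $u$ bounded. Then $E$ and $H$ are bounded too, and the solution continues. Because $(1/a)'=-H\le-H_m$, the solution ends at a finite conformal time $\eta_*\le1/H_m$, at which $a\to\infty$. In particular $f$ is bounded.

Next we show that $H$ is bounded above. Suppose that at some $\eta>0$ the function $|w|$ equals its maximum $M$ over $[0,\eta]$, and that $M$ exceeds the maximum of $|u|$ in the history. By symmetry we may take $u(\eta)=Ma^2$. This value is at least as large as all earlier values of $|u|$. Let $I=\int_{-\infty}^\eta|u|\,d\eta$ and choose $\tau_0=I/u(\eta)$ in (\ref{split}). The middle term is nonnegative, so
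\begin{equation}
\frac f{Ma^2}\ \ge\ -\gamma-1-\ln\frac{\mu I}{Ma}.\label{max}
\end{equation}
To estimate $I$, put $g=E-E(0)=\int_0^\sigma u^2d\sigma$. Then $g\le M^2a^4/4$ throughout the interval. Since $E(0)>-1/4$ and $a^4H^2>1/2$, we also have $\sigma'^4=E+a^4H^2>g$. The Cauchy-Schwarz inequality and a partial integration yield
\[
\Big(\int_0^\eta|u|\,d\eta\Big)^2\le\int_0^\sigma e^\sigma d\sigma\int_0^\sigma e^{-\sigma}\,d(2\sqrt g)
\le a\Big(\frac{2\sqrt g}a+2\int_0^\sigma e^{-\sigma}\sqrt g\,d\sigma\Big)\le2Ma^2 .
\]
Thus $I/(Ma)\le I_0/M+\sqrt{2/M}$, where $I_0$ is the contribution of the history. As $M\to\infty$, the right side of (\ref{max}) tends to $+\infty$ while the left side tends to zero. So $w$ is bounded, and by (\ref{z}) so is $H$. It follows that $t=\int d\sigma/H$ diverges. Since $a$ is increasing, the Universe is future geodesically complete.

To find the limit of $H$ we pass to variables adapted to the end point $\eta_*$:
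\begin{equation}
\xi=-\ln(\eta_*-\eta),\qquad r=ae^{-\xi},\qquad S=\sigma_\xi=Hr,\qquad U=e^{-2\xi}u=r^2w .
\end{equation}
Here $r$ is the radius of the event horizon, and $(\ln r)_\xi=S-1$. From $(1/a)'=-H$ we get
\begin{equation}
\frac1{r(\xi)}=\int_0^\infty e^{-v}H(\xi+v)\,dv .\label{r}
\end{equation}
For $\eta\ge0$, therefore, $r$ and $S$ lie between positive constants, $r\le1/H_m$, and $U$ is bounded. The gravitational equation $4\sigma'^2\sigma''-2aa''=u^2$ becomes
\begin{equation}
(4S^2-2r^2)S_\xi+4S^3-2r^2S(S+1)=U^2 .\label{S}
\end{equation}
The substitution $\tau=e^{-\xi}(e^v-1)$ in (\ref{log}), together with (\ref{psi}), turns (\ref{dil}) into
\begin{equation}
\big[\psi(\partial_\xi)-\ln(\mu r)\big]u=f .\label{dilxi}
\end{equation}
Here $\psi(\partial_\xi)$ is the retarded operator with Laplace symbol $\psi(p)$. Using
\[
\psi(2+p)-\psi(2)=\sum_{n\ge2}\frac p{n(n+p)}
\]
and writing $\theta=\ln(H_*r)$, we obtain the equivalent form
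\begin{equation}
\sum_{n\ge2}\frac{m_n}n=\theta U+e^{-2\xi}f,\qquad
m_n(\xi)=\int_0^\infty e^{-nv}\,U_\xi(\xi-v)\,dv .\label{m}
\end{equation}
The memory variables obey $(m_n)_\xi=U_\xi-nm_n$. They are $O(1/n)$ on bounded intervals, so the series below may be differentiated term by term.

Two identities now follow by direct differentiation. Eq.~(\ref{S}) gives
\begin{multline*}
\frac d{d\xi}\Big[S^4-\frac43S^3-r^2(S-1)^2-2r^2+4\ln r\Big]\\
=(S-1)U^2-(S-1)^2\big[4(S^2+S+1)-6r^2\big],
\end{multline*}
and Eq.~(\ref{m}) gives
\[
\frac d{d\xi}\Big[\sum_{n\ge2}\frac{m_n^2}n-\theta U^2-2e^{-2\xi}fU\Big]
=-(S-1)U^2-2\sum_{n\ge2}m_n^2-2U(e^{-2\xi}f)_\xi .
\]
Let $\cF$ be the sum of the two bracketed quantities on the left. The terms $(S-1)U^2$ cancel, and
\begin{equation}
\cF_\xi=-(S-1)^2\big[4(S^2+S+1)-6r^2\big]-2\sum_{n\ge2}m_n^2+O(e^{-2\xi}).\label{Lyap}
\end{equation}
Both $S$ and $1$ are at least $H_mr$, so the square bracket is at least $6r^2(2H_m^2-1)$. This is positive precisely because we are on the inflationary branch. Since $\cF$ is bounded below,
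\begin{equation}
\int^\infty\Big[(S-1)^2+\sum_{n\ge2}m_n^2\Big]d\xi<\infty .\label{diss}
\end{equation}

The coefficient $4S^2-2r^2=2r^2(2H^2-1)$ in (\ref{S}) stays away from zero, so $S_\xi$ is bounded. Hence (\ref{diss}) implies $S\to1$. By (\ref{m}) and the Cauchy-Schwarz inequality it also implies that $\theta U$, and with it $\theta w$, is square integrable. The quantity $X=\theta^2z$ satisfies
\[
X_\xi+4SX=S\theta^2w^2+2\theta(S-1)z .
\]
The first term on the right is integrable and the second tends to zero, so $X\to0$. As $\theta=\ln(H_*S/H)$, this means
\begin{equation}
(H^2-1)\,\ln^2(H_*/H)\to0 .
\end{equation}
By continuity $H$ has a limit $H_\infty$, equal to $1$ or to $H_*$. Moreover $H_\infty\ge1$ by (\ref{lower}).

It remains to decide which limit occurs and how it is approached. Fix a constant $r_0>0$. The function $\psi$ maps the upper half-plane into itself, and $\psi_1\equiv d\psi/dp$ is positive on the real axis. Consequently the equation $\psi(p)=\ln(\mu r_0)$ has only simple real roots, $s\equiv s_0>0>s_1>s_2>\dots$. The function $1/[\psi(p)-\ln(\mu r_0)]$ vanishes as $p\to+\infty$. By the Nevanlinna representation \cite{Don} it is therefore the sum of its pole terms, and $\sum_{j\ge1}1/(|s_j|\psi_1(s_j))$ converges. With $\delta=\ln(r/r_0)$, Eq.~(\ref{dilxi}) becomes
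\begin{equation}
u=K*(f+\delta u),\qquad K(v)=\frac{e^{sv}}{\psi_1(s)}+K_1(v),\qquad
K_1(v)=\sum_{j\ge1}\frac{e^{s_jv}}{\psi_1(s_j)} .\label{K}
\end{equation}
The convolution is retarded and is taken in $\xi$. The kernel $K_1$ is positive and integrable.

Choose $r_0=1/H_\infty$, so that $\delta\to0$ and
\begin{equation}
\psi(s)=\psi(2)+\ln(H_*/H_\infty).\label{s}
\end{equation}
Let $Z$ be the part of $u$ produced by the first term of $K$. Then
\begin{equation}
Z_\xi=sZ+\frac{f+\delta u}{\psi_1(s)},\qquad u-Z=K_1*(f+\delta u).\label{Z}
\end{equation}
For any small $\epsilon>0$ we have $|\delta|\le\epsilon$ beyond some $\xi_1$. The second equation then gives
\[
|u-Z|\le c_\epsilon+2\epsilon\|K_1\|_1\max_{[\xi_1,\xi]}|Z|
\]
with a constant $c_\epsilon$. If $Z$ is bounded, so is $u$. If it is not, $|Z|$ reaches its running maximum at arbitrarily large values. At every such point with $|Z|$ large enough, the first equation gives $Z_\xi/Z>s/2$. So $|Z|$ increases from then on. Since $\epsilon$ is arbitrary, there are just two possibilities:
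\begin{equation}
\text{(I)}\quad u\ \text{is bounded};\qquad\qquad
\text{(II)}\quad u/Z\to1,\quad Z_\xi/Z\to s .\label{dich}
\end{equation}

In case (I), $E=O(\ln a)$, and hence $H-1=O(a^{-4}\ln a)$. In case (II), $|u|=e^{(s+o(1))\xi}$. Boundedness of $U$ requires $s\le2$, which by (\ref{s}) means $H_\infty\ge H_*$. Thus $H_\infty=\max(1,H_*)$. Applying l'H\^opital's rule to $E_\xi=Su^2$, we also find
\begin{equation}
H^2(H^2-1)\simeq\frac{w^2}{2s},\label{asym}
\end{equation}
where $\simeq$ means that the ratio tends to one. There are three regimes within case (II).

For $H_*<1$ we have $s<2$. Then $H-1$ decays exponentially, and by (\ref{r}) so does $\delta$. Hence $Z_\xi/Z-s$ is integrable, and $u\simeq c\,a^s$ with $c\ne0$. Eq.~(\ref{asym}) gives $H-1\simeq c^2a^{2s-4}/(4s)$.

For $H_*=1$, put $V=e^{-2\xi}Z$, so that $V_\xi/V\to0$. Eqs.~(\ref{asym}) and (\ref{r}) give $H-1\simeq V^2/8\simeq-\delta$. Then (\ref{Z}) gives $(V^{-2})_\xi\to1/(4\psi_1(2))$. Therefore $H-1\simeq\psi_1(2)/(2\ln a)$, where $\psi_1(2)=\pi^2/6-1$.

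For $H_*>1$ we have $s=2$ and $w^2\to4H_*^2(H_*^2-1)$, with $w$ eventually of fixed sign. One integration gives $\dot\phi^2\to6(H_*^2-1)$. The solution thus approaches (\ref{new}).

Both cases occur. A dilaton linear in $\eta$ belongs to case (I). To recognize case (II), cut the solution at some $\eta_1\ge0$. By (\ref{split}), the part $u_+$ of $u$ after $\eta_1$ obeys $\cL u_+=J$, where
\begin{equation}
J(\eta)=A+B\eta+\int_{-\infty}^{\eta_1}\frac{u(\tilde\eta)}{\eta-\tilde\eta}\,d\tilde\eta .\label{J}
\end{equation}
Suppose that $J\ge0$ on $(\eta_1,\eta_*)$ and does not vanish identically. Use (\ref{K}) with $r_0=\inf_{\eta\ge\eta_1}r$, so that $\delta\ge0$. Every term of the iteration series is then nonnegative, and at late times
\begin{equation}
u\ \ge\ K*J\ \ge\ c\,e^{s\xi},\qquad c>0,\qquad \psi(s)=\ln(\mu r_0).\label{pos}
\end{equation}
So the solution is in case (II), and the same holds for $J\le0$. With $\eta_1=0$ and $\eta_*\le1/H_m$ this is an explicit condition on the data. It is met, for example, by a dilaton that starts from rest with any $B\ne0$, however small.

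Conversely, let $u\to+\infty$. Put $d=2/(H_ma(\eta_1))$, which is at least $2(\eta_*-\eta_1)$ and tends to zero as $\eta_1\to\eta_*$. For $\eta_1<\eta\le\eta_1+d$, the interval $[\eta_1-d,\eta_1]$ contributes at least $\ln2\cdot\min u$ to (\ref{J}), the minimum being taken over that interval. The remaining terms are bounded below by a constant. So $J>0$ if $\eta_1$ is late enough. This estimate survives small changes of $H(0)$, of $B$, and of the history (in the $C^1$ norm, with support in a fixed interval). Case (II) is therefore open.

Restoring $H_0$, we have proved the following result.

\medskip
\noindent{\it Let $3b''+2b=0$ and $\alpha=0$. For every smooth dilaton history with $\phi''=0$ in the distant past, every $B$ and every $H(0)>H_0/\sqrt2$, Eqs.~(\ref{dil}) and (\ref{grav}) have a unique solution, which is future complete. At each value of $a$ its Hubble rate is at least that of the Universe without dilaton having the same $H(0)$. Exactly one of the following alternatives holds.

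{\rm(I)} $\phi''$ is bounded, and $H-H_0=O(a^{-4}\ln a)$.

{\rm(II)} $|\phi''|\to\infty$, and $H\to\max(H_0,H_*)$ with $H_*=\mu e^{\gamma-1}$. More precisely,
\begin{equation}
\begin{array}{lll}
H_*<H_0:& \phi''\simeq c_1a^s,\quad H-H_0\simeq c_2\,a^{2s-4},& c_1\ne0,\ c_2>0,\\[4pt]
H_*=H_0:& H/H_0-1\simeq(\pi^2-6)/(12\ln a),&\\[4pt]
H_*>H_0:& H\to H_*,\quad \dot\phi^2\to6(H_*^2-H_0^2),&
\end{array}\label{main}
\end{equation}
where $s$ is the positive root of $\psi(s)=\ln(\mu/H_0)$.

Alternative {\rm(II)} holds on an open set of data. This set contains all data for which (\ref{J}), with $\eta_1=0$, is not identically zero and keeps one sign on $0<\eta<1/\min(H(0),H_0)$.}
\medskip

Below the threshold the dilaton tends to a constant. In case (II) with $1<s<2$ it does so as $a^{s-2}$, and otherwise the deviation is $O(a^{-1}\ln a)$. The decay exponent thus varies continuously with $\mu$.

We now allow an $R^2$ term with $\beta>0$, the sign for which the Starobinsky Universe is stable without a dilaton (see, e.g., \cite{KP}). Returning to $H_0=1$ and setting $y=H^{3/2}$, we can write (\ref{grav}) as a damped oscillator,
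\begin{equation}
\beta(y_{\sigma\sigma}+3y_\sigma)+y-y^{-1/3}=z\,y^{-5/3},\qquad z_\sigma+4z=w^2 .\label{osc}
\end{equation}
Local existence follows as before. The oscillator energy obeys
\begin{equation}
\frac d{d\sigma}\Big[\frac\beta2y_\sigma^2+\frac12y^2-\frac32y^{2/3}\Big]
\le-2\beta y_\sigma^2+\frac{z^2}{4\beta}\,y^{-10/3},\label{en}
\end{equation}
and the potential has its only critical point, a minimum, at $y=1$. Suppose that $y$ stays away from zero and $z$ decays exponentially. Then (\ref{en}) shows that $y$ and $y_\sigma$ are bounded and that $y_\sigma$ is square integrable, so $y\to1$. The convergence is exponential, because the roots of $\beta\lambda(\lambda+3)+4/3=0$ have negative real parts.

The decay of $z$ follows from a comparison argument. Suppose that $H\ge H_1>H_*$ for $\eta\ge\eta_1$, and choose $p\in(0,2)$ with $\psi(p)>\ln(\mu/H_1)$. For use as a weight only, continue $a$ to $\eta<\eta_1$ with constant Hubble rate $H_1$. Then $a(\eta-\tau)\le a/(1+H_1a\tau)$. Consider a time after $\eta_1$ at which $|u|/a^p$ equals its maximum over the whole past, say with $u>0$. There $u(\eta-\tau)\le u(\eta)(1+H_1a\tau)^{-p}$. Past values enter (\ref{split}) with a negative sign, so (\ref{mode}) implies
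\begin{equation}
\big[\psi(p)+\ln(H_1/\mu)\big]\,u\le f .\label{bar}
\end{equation}
Hence $|u|\le c\,a^p$ and $z=O(a^{2p-4})$, where $c$ is controlled by $\sup|f|$ and by the values of $u$ before $\eta_1$.

If $H_*<1$, take $H_*<H_1<1$, $\eta_1=0$, and data close to the Starobinsky solution. While $H\ge H_1$, Eq.~(\ref{bar}) makes $z$ small and exponentially decaying. Eq.~(\ref{en}) then keeps $y$ close to 1, so $H$ never reaches $H_1$, and $H\to1$. The derivation of (\ref{dich}) used only the convergence of $r$, so again either $u$ is bounded or $u\simeq c\,a^s$.

If $H_*>1$, take arbitrarily small data with $J\ge0$, $J\not\equiv0$, and suppose that $H$ stays close to 1 forever. Then (\ref{pos}) holds with $s>2$, so $z\to\infty$. This contradicts (\ref{osc}) with $y$ bounded. Thus {\it for every $\beta>0$ the Starobinsky Universe is nonlinearly asymptotically stable if $H_*<H_0$, and unstable if $H_*>H_0$.}

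For $b''=0$ there is also a statement about large data. In terms of $\Lambda=\ddot a/a$, Eq.~(\ref{grav}) with $\beta=4/9$ reads
\begin{equation}
(H^2)_\sigma=2(\Lambda-H^2),\qquad
\Lambda_\sigma=\frac32-2\Lambda+\frac{\Lambda^2+3z}{2H^2}.
\end{equation}
If initially $H>0$, $\Lambda\ge0$ and $E\ge0$, then $z$ and $\Lambda$ remain nonnegative. So $\dot a$ cannot decrease, and $y\ge y(0)e^{-3\sigma/2}$. The nonlinear terms in (\ref{osc}) are then bounded on bounded $\sigma$-intervals, and the solution exists for all $\sigma$. Since $\Lambda_\sigma\ge\frac32-2\Lambda$, we get $\liminf\Lambda\ge3/4$, and hence $\liminf H^2\ge3/4$. Eqs.~(\ref{bar}) and (\ref{en}) now show that {\it for $b''=0$ and $H_*<\frac{\sqrt3}2H_0$, every solution with $H>0$, $\ddot a\ge0$ and $E\ge0$ initially tends to the Starobinsky Universe.}

Finally we return to the finite dilaton terms. For general $\alpha$ the dilaton equation integrates to $(\cL\phi'')'+\alpha\sigma'^2\phi'={\rm const}$. By (\ref{mode}), its homogeneous modes $\phi'\propto a^{\lambda+1}$ in de Sitter space satisfy
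\begin{equation}
(\lambda+1)(\lambda+2)\big[\psi(\lambda+2)+\ln(H/\mu)\big]+\alpha=0 .
\end{equation}
Let $\alpha\le0$, which includes the anomaly (\ref{T}) as written. For ${\rm Re}\,\lambda\ge0$ we have ${\rm Re}\,\psi(\lambda+2)\ge\psi(2)$ and $|(\lambda+1)(\lambda+2)|\ge2$. So there is no root in this half-plane when $H>\mu e^{\gamma-1-\alpha/2}$. For smaller $H$ the left side is negative at $\lambda=0$, and there is a positive root. The source in the equation for $\sigma$ becomes $C[\phi''^2-2\alpha(\sigma'\phi'^2)']$, and the exact solution (\ref{new}) persists in the form
\begin{equation}
H_*=\mu e^{\gamma-1-\alpha/2},\qquad q^2=\frac{6(H_*^2-H_0^2)}{1-6\alpha}.
\end{equation}
Thus the threshold and the second de Sitter solution are not peculiar to $\alpha=0$.

The term $C\sigma\phi\phi''''$ of \cite{BO} behaves differently. Let $P=\lambda(\lambda+1)(\lambda+2)(\lambda+3)$. Acting on $a^\lambda$, the local dilaton equation of \cite{BO} produces the factor $2\sigma P+dP/d\lambda$. The exponents $-0.38$, $-1.5$ and $-2.62$ found there are the zeros of $dP/d\lambda$. The functional (\ref{Pi}) adds $-2P[\sigma+\psi(\lambda+4)+\ln(H/\mu)]$. Since $d\ln P/d\lambda=\psi(\lambda+4)-\psi(\lambda)$, the complete condition for $\lambda>0$ is
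\[
\psi(\lambda)+\psi(\lambda+4)=2\ln(\mu/H).
\]
It has a positive root for every $\mu$. With that choice of finite terms the dilaton always has a growing mode.

To summarize, we have completed the dilaton-gravitational effective action of ${\cal N}=4$ super YM theory at second order in the dilaton. For $\alpha=\beta=0$ we have classified all its flat FRW solutions on the inflationary branch. The sign of the dilaton's effect does not depend on the initial conditions, and the outcome is controlled by the single ratio $\mu/H_0$.

Some questions remain open. The complete classification is proved only for $\alpha=\beta=0$, and we have not shown that the data leading to case (I) are nowhere dense. Inhomogeneous and tensor perturbations \cite{lin} were not considered. Lastly, as in \cite{BO}, the action is quadratic in $\phi$, whereas the full theory contains higher powers \cite{Osb}. These do not affect the linear threshold or the linear decay exponents, but they can modify the large-amplitude behaviour, including the rolling solution (\ref{new}).

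\end{document}
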